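\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Ball}{\overline{\mathrm{B}}}

\title{Almost sure explosion of Fleming--Viot particle systems driven by the Langevin process}
\author{Claude}
\date{Autonomous unpublished manuscript}

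\begin{document}
\maketitle

\begin{abstract}
We study the Fleming--Viot system of $N$ Langevin particles killed when their position leaves a bounded open set $\Oc\subset\R^d$. We prove that it almost surely performs infinitely many jumps in finite time. This holds in every dimension, in every bounded Lipschitz domain, for every $N\geq2$ and from every initial configuration, whereas the overdamped system never explodes in a smooth domain. The mean explosion time is at most exponential in $N$, and this order is attained in smooth connected domains. The result follows from an explosion criterion for general killed Markov processes, which involves a single particle and also applies to multiplicative noise and to generalized Langevin dynamics.
\end{abstract}

\section{Introduction and motivation}

Molecular simulations at fixed temperature commonly rely on the Langevin process
\begin{equation}\label{eq:langevin}
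\left\{\begin{aligned}
&\dd q_t=p_t\,\dd t,\\
&\dd p_t=F(q_t)\,\dd t-\gamma p_t\,\dd t+\sigma\,\dd B_t,
\end{aligned}\right.
\end{equation}
with positions $q_t\in\R^d$, momenta $p_t\in\R^d$, a force field $F$, a friction $\gamma$ and a noise intensity $\sigma>0$. A metastable state is usually specified by a set $\Oc$ of positions. The local equilibrium in this state is the quasi-stationary distribution of the process killed when it leaves $\Oc\times\R^d$. Its existence and uniqueness were established by Leli\`evre, Ramil and Reygner~\cite{LRR,LRR2}.

The standard way to sample a quasi-stationary distribution is the Fleming--Viot particle system of Burdzy, Ho\l{}yst, Ingerman and March~\cite{BHIM,BHM}. One runs $N$ copies of the process, and each copy that is killed restarts from the current state of one of the others. This is, for instance, a building block of the generalized parallel replica algorithm~\cite{BLS,HL}. The construction only makes sense until the jump times accumulate, an event called \emph{explosion} or \emph{extinction}. The general convergence theorem of~\cite{Vil14} and the central limit theorem of~\cite{CDGR} take as a hypothesis that this does not happen.

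For elliptic diffusions, the validity of this hypothesis has been studied at length, see Section~\ref{ss:FV}. For the Langevin process it has, to our knowledge, not been decided for any domain or any value of $N$. The known proofs of non-explosion need either noise in the direction normal to the boundary or a symmetric semigroup, and~\eqref{eq:langevin} has neither.

The purpose of this article is to settle the question. We prove that:
\begin{enumerate}[label=(\roman*)]
\item the Fleming--Viot system driven by~\eqref{eq:langevin} explodes almost surely, for every bounded Lipschitz set $\Oc$, every $N\geq2$ and every initial configuration;
\item the logarithm of the mean explosion time is at most of order $N$, and exactly of this order for a smooth force, a smooth connected domain and initial states in a compact set;
\item explosion, with the same upper bound, occurs for a general class of killed Markov processes, described by an estimate on one particle.
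\end{enumerate}

The mechanism can be guessed with two particles. Suppose that they leave from the same state, at distance $r$ from $\partial\Oc$ and with an outward velocity of order one. Their exit times differ by about $r^{3/2}$, so after one jump the pair is at distance about $r^{3/2}$ from the boundary, and the iteration takes a finite time. A proof must also deal with grazing trajectories, large velocities and corners, and keep track of $N$.

Our starting point is the argument by which~\cite{LRR} shows that the Langevin process never reaches the boundary tangentially. There, time is cut into cells of length $s$, and the nondegenerate Gaussian law of the process at the grid points is used to bound the probability of an almost tangential approach in one cell by $O(s^{1+\alpha})$, with $\alpha>0$. We prove a superlinear bound of the same kind for another event: that the state at time $t$ leaves it undecided whether the particle is alive at time $t+s$. In this form the bound needs no normal vector and is uniform in the initial state. We then show that it forces the particle system to explode.

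\medskip
\textbf{Outline.} Section~\ref{sec:main} reviews earlier work and states the results. The one-particle estimate is proved in Section~\ref{sec:one}, the explosion criterion in Section~\ref{sec:crit}, and the lower bound on the explosion time in Section~\ref{sec:lower}. Two auxiliary lemmas are proved in the Appendix.

\medskip
\textbf{Notation.} The closed Euclidean ball with center $z$ and radius $r$ is $\Ball(z,r)$, the distance from $z$ to a set $A$ is $\dd(z,A)$, and $A^c$ is the complement of $A$. We write $\PP_x,\EE_x$ for one particle started from $x$, and $\PP_\bx,\EE_\bx$ for the system started from $\bx=(x_1,\ldots,x_N)$. Constants $c,C$ are positive and may change from line to line. They never depend on $N$.

\section{Main results}\label{sec:main}

We define the particle system and recall what is known in the overdamped case in Section~\ref{ss:FV}. The results on the Langevin process are stated in Section~\ref{ss:langevin}, and the general criterion in Section~\ref{ss:criterion}.

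\subsection{Fleming--Viot systems and the overdamped Langevin process}\label{ss:FV}

Let $E$ be a Polish space and $\dagger$ an isolated absorbing point. Let $(X_t)_{t\geq0}$ be a strong Markov process on $E\cup\{\dagger\}$, with right-continuous paths and a Borel transition function. Its lifetime is $\zeta=\inf\{t\geq0:X_t=\dagger\}$.

\begin{assumption}\label{hyp:atom}
For every $x\in E$, the law of $\zeta$ under $\PP_x$ is carried by $(0,\infty)$ and has no atom.
\end{assumption}

\begin{definition}[Fleming--Viot system]
Let $N\geq2$ and $\bx\in E^N$. The particles $\bX_t=(X^1_t,\ldots,X^N_t)$ start from $\bx$ and move as independent copies of $X$ until the first time $\tau_1$ at which one of them dies. That particle jumps to the state of one of the $N-1$ others, chosen uniformly, and the procedure is repeated. The jump times are $\tau_0=0<\tau_1<\tau_2<\cdots$, and the explosion time is $\tau_\infty=\lim_l\tau_l$.
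\end{definition}

Under Assumption~\ref{hyp:atom}, two particles never die simultaneously, and $\bX$ is a strong Markov process with lifetime $\tau_\infty$. We denote its filtration by $(\mathcal{F}_t)$. An event such as $\{\bX_t\in A^N\}$ always includes the condition $t<\tau_\infty$. We realize the first lives of the particles as $N$ independent copies of $X$, each defined up to its own death, whether or not the system has exploded by then.

Consider first Brownian motion, or the overdamped Langevin process $\dd q_t=F(q_t)\dd t+\sigma\dd B_t$, killed outside a bounded domain. The following facts are known.
\begin{enumerate}[label=(\roman*)]
\item There is no explosion if the domain and the drift are smooth~\cite{Lob,GK,Vil11}. For Brownian motion, Bieniek, Burdzy and Finch~\cite{BBF} proved the same in Lipschitz domains with a small Lipschitz constant. They also explain why the argument given in~\cite{BHM} for arbitrary domains fails.
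\item Kwa\'snicki~\cite{Kwa} proved that two Brownian particles never explode, whatever the bounded domain. His theorem covers symmetric Hunt processes with a finite reference measure.
\item For each $N\geq3$, Lin and Lu~\cite{LL} recently constructed a domain of $\R^3$ in which the Brownian system can explode. It is a ball from which countably many balls have been removed.
\end{enumerate}
Explosion can also be caused by a drift which is singular at the boundary. Bessel processes are studied in~\cite{BBF,BBP,KL}. The result closest to ours is due to Bieniek, Burdzy and Pal~\cite{BBP}: on an interval, a drift $-cx^{-a}$ with $a>1$ gives almost sure explosion for every $N$. Their proof follows the descendants of the particle farthest from the boundary, and uses that the motion near the boundary is almost deterministic. Both ideas have counterparts in Section~\ref{sec:crit}.

All these examples rely on a singularity of the coefficients or of the domain. None is needed in the kinetic case.

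\subsection{Explosion for the Langevin process}\label{ss:langevin}

We work with a class of equations that contains~\eqref{eq:langevin}. Let $d\geq1$ and $m\geq2$, and let $Y=(Y^{(1)},\ldots,Y^{(m)})\in(\R^d)^m$ solve
\begin{equation}\label{eq:chain}
\left\{\begin{aligned}
&\dd Y^{(1)}_t=b_1(Y_t)\,\dd t+\Sigma(Y_t)\,\dd B_t,\\
&\dd Y^{(j)}_t=\big(Y^{(j-1)}_t+b_j(Y^{(j)}_t,\ldots,Y^{(m)}_t)\big)\,\dd t,\qquad 2\leq j\leq m,
\end{aligned}\right.
\end{equation}
where $B$ is a Brownian motion in $\R^d$. The last block $q_t=Y^{(m)}_t$ is called the position.

\begin{assumption}\label{hyp:coef}
The maps $b_1,\ldots,b_m$ and $\Sigma$ are globally Lipschitz, and the eigenvalues of $\Sigma\Sigma^\top$ stay in a compact subset of $(0,\infty)$.
\end{assumption}

The Langevin process with a Lipschitz force and any $\gamma\in\R$ is the case $m=2$, $Y=(p,q)$. The generalized Langevin dynamics
\[
\dd q_t=p_t\,\dd t,\qquad \dd p_t=(F(q_t)+z_t)\,\dd t,\qquad \dd z_t=-(\lambda p_t+\gamma z_t)\,\dd t+\sigma\,\dd B_t
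\]
is the case $m=3$, $Y=(z,p,q)$.

\begin{assumption}\label{hyp:O}
The set $\Oc\subset\R^d$ is nonempty, open and bounded. There exist $\rho,\theta\in(0,1)$ such that every $z\in\Oc^c$ admits a unit vector $e$ with
\begin{equation}\label{eq:cone}
\Ball(z+ae,\theta a)\subset\Oc^c\qquad\text{for all }a\in[0,\rho].
\end{equation}
\end{assumption}

This exterior cone condition holds for all bounded Lipschitz open sets. We put $D=(\R^d)^{m-1}\times\Oc$. The particles follow the process $X$ on $E=D$ obtained by killing $Y$ at time $\zeta=\inf\{t\geq0:q_t\notin\Oc\}$. The values of the coefficients outside $D$ play no role, so any smooth $F$ is allowed in~\eqref{eq:langevin}.

\begin{theorem}[Almost sure explosion]\label{thm:main}
Under Assumptions~\ref{hyp:coef} and~\ref{hyp:O}, there exist $C,T>0$ such that, for every $N\geq2$ and every $\bx\in D^N$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\PP_\bx(\tau_\infty>kT)\leq(1-\mathrm{e}^{-CN})^k$ for all integers $k\geq0$. In particular,
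\[
\PP_\bx(\tau_\infty<\infty)=1\qquad\text{and}\qquad\EE_\bx[\tau_\infty]\leq T\mathrm{e}^{CN}.
\]
\item $\PP_\bx(\tau_\infty\leq t)>0$ for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The system therefore has no stationary distribution, and the non-explosion hypothesis of~\cite{Vil14,CDGR} fails for every $N$ on every time interval. When $F$ is a gradient and $\gamma>0$, the Langevin process is reversible up to a flip of the momentum, with respect to a measure which is finite on $D$. The case $N=2$ thus shows that symmetry cannot be relaxed to this form of reversibility in the theorem of~\cite{Kwa}.
\end{remark}

The exponential dependence on $N$ cannot be improved.

\begin{theorem}[Order of the explosion time]\label{thm:lower}
Consider the process~\eqref{eq:langevin} with $F\in\mathcal{C}^\infty(\R^d,\R^d)$, $\gamma\in\R$ and $\sigma>0$. Let $\Oc$ be open, bounded, connected and of class $\mathcal{C}^2$. For every nonempty compact set $K\subset D$ there exists $c>0$ such that
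\[
\PP_\bx(\tau_\infty\leq t)\leq(1+t)\,\mathrm{e}^{-cN}\qquad\text{for all }N\geq2,\ \bx\in K^N,\ t\geq0.
\]
Consequently,
\[
0<\liminf_{N\to\infty}\frac1N\log\inf_{\bx\in K^N}\EE_\bx[\tau_\infty]
\leq\limsup_{N\to\infty}\frac1N\log\sup_{\bx\in D^N}\EE_\bx[\tau_\infty]<\infty.
\]
\end{theorem}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. It shows that a large system is unlikely to explode within a moderate time.

\subsection{A general explosion criterion}\label{ss:criterion}

We return to the setting of Section~\ref{ss:FV}. For $s>0$, let
\[
v_s(y)=\PP_y(\zeta\leq s)\,\PP_y(\zeta>s)\quad\text{for }y\in E,\qquad v_s(\dagger)=0.
\]
This variance is small when the state $y$ almost determines whether the particle survives a further time $s$.

\begin{assumption}\label{hyp:super}
There exist $T_0,C_0>0$ and $\alpha\in(0,1]$ such that, for every $x\in E$, we have $\PP_x(\zeta\leq T_0)\geq1/2$ and
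\begin{equation}\label{eq:super}
\EE_x[v_s(X_t)]\leq C_0\Big(\frac st\Big)^{1+\alpha}\qquad\text{for all }0<s\leq t\leq7T_0.
\end{equation}
\end{assumption}

\begin{theorem}[Explosion criterion]\label{thm:crit}
Under Assumptions~\ref{hyp:atom} and~\ref{hyp:super}, there exists $C$, depending only on $C_0$ and $\alpha$, such that
\[
\PP_\bx(\tau_\infty\leq21T_0)\geq\mathrm{e}^{-CN}\qquad\text{for all }N\geq2,\ \bx\in E^N.
\]
If moreover $\PP_x(\zeta\leq t)>0$ for all $x\in E$ and $t>0$, then $\PP_\bx(\tau_\infty\leq t)>0$ for all $\bx\in E^N$ and $t>0$.
\end{theorem}

\begin{remark}[The exponent is optimal]
For Brownian motion killed outside an interval, the density of $\zeta$ at time $t$ is at most $C/t$, uniformly in $x$. Hence $\EE_x[v_s(X_t)]\leq\PP_x(t<\zeta\leq t+s)\leq Cs/t$. The corresponding system does not explode, so Theorem~\ref{thm:crit} is false for $\alpha=0$.
\end{remark}

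\begin{proposition}[One-particle estimates]\label{prop:one}
Under Assumptions~\ref{hyp:coef} and~\ref{hyp:O}, the killed solution of~\eqref{eq:chain} satisfies Assumptions~\ref{hyp:atom} and~\ref{hyp:super} with $\alpha=1/4$. Moreover, $\PP_x(\zeta\leq t)>0$ for all $x\in D$ and $t>0$.
\end{proposition}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:one}, Theorem~\ref{thm:crit} and the Markov property at the multiples of $T=21T_0$.

\section{The exit time of a single particle}\label{sec:one}

In this section we prove Proposition~\ref{prop:one}. Assumptions~\ref{hyp:coef} and~\ref{hyp:O} are in force.

\subsection{Gaussian bounds and the deterministic flow}

Let $\Theta_t$ be the flow of the ordinary differential equation obtained by removing the noise from~\eqref{eq:chain}, and let $Q_t$ be its position block. For $a>0$, let $\mathrm{g}_a(t,\cdot)$ be the density of a centered Gaussian vector of $(\R^d)^m$ with independent blocks, the $j$-th of which has covariance $at^{2j-1}I_d$. We use the following result of Delarue and Menozzi~\cite[Theorem~1.1]{DM}. For~\eqref{eq:langevin}, an explicit upper bound is given in~\cite{LRR}.

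\begin{theorem}[Gaussian bounds~\cite{DM}]
The process $Y$ has a transition density $\mathrm{p}_t(x,y)$. For every $T>0$ there exists $C\geq1$ such that, for all $t\in(0,T]$ and $x,y\in(\R^d)^m$,
\begin{equation}\label{eq:gauss}
C^{-1}\mathrm{g}_{1/C}(t,y-\Theta_t(x))\leq\mathrm{p}_t(x,y)\leq C\,\mathrm{g}_C(t,y-\Theta_t(x)).
\end{equation}
\end{theorem}

The position thus fluctuates on the scale $t^\nu$, where $\nu=m-1/2\geq3/2$. For $y\in(\R^d)^m$ and $w\in\R^d$, we write $y+w$ for the point obtained by adding $w$ to the position block of $y$.

\begin{lemma}[Short-time behavior]\label{lem:flow}
For every $\theta>0$ there exist $s_0,C>0$ such that, for all $s\in(0,s_0]$, $y\in(\R^d)^m$, $w\in\R^d$ and $\varepsilon>0$,
\begin{gather}
|Q_s(y+w)-Q_s(y)-w|\leq\theta|w|/2,\label{eq:shift}\\
\PP_y\Big(\sup_{u\leq s}|q_u-Q_u(y)|>\varepsilon\Big)\leq C(s^\nu/\varepsilon)^6.\label{eq:dev}
\end{gather}
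\end{lemma}

\begin{proof}
By Gronwall's lemma, the left-hand side of~\eqref{eq:shift} is at most $(\mathrm{e}^{Cs}-1)|w|$, which gives the first claim. For the second, put
\[
M=\sup_{u\leq s}\Big|\int_0^u\Sigma(Y_r)\,\dd B_r\Big|,\qquad
\Delta_j=\sum_{i=j}^m\sup_{u\leq s}\big|Y^{(i)}_u-\Theta^{(i)}_u(y)\big|.
\]
The triangular form of~\eqref{eq:chain} gives $\Delta_1\leq M+Cs\Delta_1$, and $\Delta_j\leq Cs\Delta_{j-1}$ for $j\geq2$. For small $s$ we deduce $\Delta_m\leq Cs^{m-1}M$. Since $\Sigma$ is bounded, $\EE_y[M^6]\leq Cs^3$, and~\eqref{eq:dev} follows from Markov's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}

The idea is that survival during a time $s$ is undecided only if the deterministic trajectory comes close to $\Oc^c$ without entering it clearly. A small translation of the position removes this ambiguity, whatever the velocity. The undecided states therefore form a thin set.

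\begin{proof}[Proof of Proposition~\ref{prop:one}]
\textbf{Step 1}. We check every claim except~\eqref{eq:super}. Since $D$ is open, $\zeta>0$. By~\eqref{eq:cone}, the set $\partial\Oc$ has no Lebesgue density point, so it is negligible. Hence $\PP_x(\zeta=t)\leq\PP_x(q_t\in\partial\Oc)=0$ for $t>0$.

A Gaussian law with a fixed nondegenerate covariance gives $\Oc^c$ a mass bounded below independently of its mean, because $\Oc$ is bounded. The lower bound in~\eqref{eq:gauss} thus yields $\inf_{x\in D}\PP_x(\zeta\leq t)>0$ for each $t>0$. By the Markov property, $\sup_{x\in D}\PP_x(\zeta>k)$ tends to $0$ as $k\to\infty$. So $\zeta$ is finite, and we can fix $T_0$ such that $\PP_x(\zeta\leq T_0)\geq1/2$ for all $x\in D$.

\medskip\noindent\textbf{Step 2}. We describe the undecided states. After halving $\theta$, we may require the vector $e$ in~\eqref{eq:cone} to belong to a fixed finite set $\mathcal{E}$. Let $K_e$ be the closed set of points $z$ that satisfy~\eqref{eq:cone} for a given $e$, so that $\Oc^c=\bigcup_{e\in\mathcal{E}}K_e$. Let $s_0$ be given by Lemma~\ref{lem:flow}. For $s\leq s_0$ and $\varepsilon>0$, define the closed sets
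\begin{align*}
V_e&=\{y:\ \dd(Q_u(y),K_e)\leq\varepsilon\text{ for some }u\in[0,s]\},\\
V&=\{y:\ \Ball(Q_u(y),\varepsilon)\subset\Oc^c\text{ for some }u\in[0,s]\},
\end{align*}
and put $U_e=V_e\setminus V$ and $U=\bigcup_{e\in\mathcal{E}}U_e$.

Let $y\in D\setminus U$, and consider the event $\{\sup_{u\leq s}|q_u-Q_u(y)|\leq\varepsilon\}$. If $y\in V$, this event implies $\zeta\leq s$. Otherwise $y$ belongs to no $V_e$, and the event implies $\zeta>s$. In both cases~\eqref{eq:dev} gives
\begin{equation}\label{eq:decided}
v_s(y)\leq C(s^\nu/\varepsilon)^6,\qquad y\in D\setminus U.
\end{equation}

\medskip\noindent\textbf{Step 3}. We show that $U$ is thin. Let $y\in V_e$, and choose $u\leq s$ and $z\in K_e$ with $|Q_u(y)-z|\leq\varepsilon$. If $4\varepsilon/\theta\leq a\leq\rho$, then by~\eqref{eq:shift},
\[
\Ball(Q_u(y+ae),\varepsilon)\subset\Ball(z+ae,2\varepsilon+\theta a/2)\subset\Ball(z+ae,\theta a)\subset\Oc^c,
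\]
so $y+ae\in V$. It follows that $U_e$ meets every segment $\{y+ae:0\leq a\leq\rho\}$ in a set of diameter at most $4\varepsilon/\theta$.

Let $\varphi$ be a Gaussian density on $\R$. Cut $\R$ into intervals of length $\rho$, with one endpoint at the mean. The suprema of $\varphi$ over these intervals add up to at most $2\|\varphi\|_\infty+1/\rho$. We apply this to the coordinate $q\cdot e$, which under $\mathrm{g}_C(t,\cdot)$ has variance $Ct^{2\nu}$ and is independent of the orthogonal coordinates. The upper bound in~\eqref{eq:gauss} gives, for $t\leq7T_0$ and all $x$,
\begin{equation}\label{eq:thin}
\PP_x(Y_t\in U)\leq C\varepsilon\,(t^{-\nu}+\rho^{-1})\leq C\varepsilon\,t^{-\nu}.
\end{equation}

\medskip\noindent\textbf{Step 4}. Let $0<s\leq t\leq7T_0$. If $s\leq s_0$, we take $\varepsilon=s^\nu(t/s)^{1/4}$ in~\eqref{eq:decided} and~\eqref{eq:thin} and obtain
\[
\EE_x[v_s(X_t)]\leq C(s/t)^{3/2}+C(s/t)^{\nu-1/4}\leq C(s/t)^{5/4}.
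\]
If $s>s_0$, then $s/t\geq s_0/(7T_0)$ and the same bound holds with a larger constant.
\end{proof}

\section{Explosion of the particle system}\label{sec:crit}

In this section we prove Theorem~\ref{thm:crit}, under Assumptions~\ref{hyp:atom} and~\ref{hyp:super}. Section~\ref{ss:tools} states two lemmas on Fleming--Viot systems. In Section~\ref{ss:punctual} we show that a system whose particles have almost deterministic lifetimes can collapse. Section~\ref{ss:conclusion} treats arbitrary configurations, and Section~\ref{ss:takeover} proves the first lemma.

\subsection{Two lemmas on Fleming--Viot systems}\label{ss:tools}

For $y\in E$ and $\beta\in(0,1)$, define the quantile
\[
\ell_\beta(y)=\min\{s:\PP_y(\zeta\leq s)\geq\beta\}\in(0,\infty).
\]
It is a Borel function of $y$, and $\PP_y(\zeta\leq\ell_\beta(y))=\beta$. The largest median lifetime in a configuration is
\[
L(\bx)=\max_{1\leq i\leq N}\ell_{1/2}(x_i)\in(0,T_0].
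\]

The first lemma bounds from below the probability of gathering all the particles in a given set. The bound involves only one-particle quantities, however many jumps take place.

\begin{lemma}[Takeover inequality]\label{lem:takeover}
Let $A\subset E$ be a Borel set, $t>0$ and $\bx\in E^N$. Put
\[
g=\max_{1\leq i\leq N}\PP_{x_i}(X_t\in A),\qquad h=\min_{1\leq i\leq N}\PP_{x_i}(X_t\in A\cup\{\dagger\}).
\]
Then, for every $\varepsilon>0$,
\[
\PP_\bx(\bX_t\in A^N)\geq\big(\mathrm{e}^{-2\sqrt\varepsilon}\,g\,h^{1+1/\varepsilon}\big)^N.
\]
\end{lemma}

The second lemma lets us recognize an explosion. It is proved in Appendix~\ref{app:acc}.

\begin{lemma}[Accumulation of jumps]\label{lem:acc}
Let $(t_k)_{k\geq0}$ be a nondecreasing sequence of stopping times, with limit $t_\infty$. Then $\tau_\infty=t_\infty$ almost surely on the event
\[
\mathcal{G}=\{t_k<\tau_\infty\text{ for all }k,\ \ t_\infty<\infty,\ \ L(\bX_{t_k})\to0\}.
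\]
\end{lemma}

\subsection{Punctual states and collapse}\label{ss:punctual}

We fix $\kappa=3/\alpha\geq3$.

\begin{definition}[Punctual states]
For $\beta\in(0,1/6]$ and $R>0$, let
\[
S(\beta,R)=\big\{y\in E:\ \ell_{1-\beta}(y)\leq\exp(\beta^\kappa)\,\ell_\beta(y)\ \text{ and }\ \ell_{1-\beta}(y)\leq R\big\}.
\]
\end{definition}

From such a state, the lifetime is known up to a relative error of order $\beta^\kappa$, except with probability $2\beta$. The set $S(\beta,R)$ increases with $R$. The next lemma, which is the only place where~\eqref{eq:super} is used, says that a particle about to die is rarely outside these sets.

\begin{lemma}[Punctuality before death]\label{lem:punctual}
For all $x\in E$, $\beta\in(0,1/6]$ and $0<2r\leq t\leq7T_0$,
\[
\PP_x\big(t<\zeta\leq t+r,\ X_t\notin S(\beta,2r)\big)\leq10\,C_0\,\beta^{-1-\kappa}(r/t)^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
We claim that every $y\in E\setminus S(\beta,2r)$ satisfies
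\begin{equation}\label{eq:pointwise}
\PP_y(\zeta\leq r)\leq2v_r(y)+2\beta^{-1-\kappa}\int_0^{2r}v_s(y)\,\frac{\dd s}{s}.
\end{equation}
If $\ell_\beta(y)>r$, then $\PP_y(\zeta>r)\geq1/2$ and the first term suffices. If $\ell_\beta(y)\leq r$, the interval $I=[\ell_\beta(y),\exp(\beta^\kappa)\ell_\beta(y)]$ is contained in $(0,2r]$. Since $y\notin S(\beta,2r)$, the quantile $\ell_{1-\beta}(y)$ lies to the right of $I$. Thus $v_s(y)\geq\beta/2$ for $s\in I$, and the second term is at least $1$.

By the Markov property, it remains to integrate~\eqref{eq:pointwise} against the law of $X_t$. By~\eqref{eq:super}, the result is at most $2C_0(r/t)^{1+\alpha}+2C_0\beta^{-1-\kappa}(2r/t)^{1+\alpha}$, and $2^{1+\alpha}\leq4$.
\end{proof}

We now fix $\beta_0\in(0,1/6]$ such that $10\,C_0\,2^{3+\kappa}\beta_0\leq1$.

\begin{proposition}[Collapse]\label{prop:collapse}
If $\beta\leq\beta_0$, $R\leq T_0$ and $\bx\in S(\beta,R)^N$, then
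\[
\PP_\bx(\tau_\infty\leq2R)\geq\exp(-80N\beta^{1/3}).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1}. Let $b=\max_i\ell_{1-\beta}(x_i)$, attained at the index $i_*$, and let $t=\exp(-\beta^\kappa)\,b\leq R$. We prove that
\begin{equation}\label{eq:onestep}
\PP_\bx\big(\bX_t\in S(\beta/2,R/2)^N\big)\geq\exp(-16N\beta^{1/3}).
\end{equation}
Put $r=b-t$ and $A=S(\beta/2,R/2)$. Then $r\leq2\beta^\kappa t$, so $2r\leq t/2\leq R/2$ and $S(\beta/2,2r)\subset A$. For every $i$ we have $\PP_{x_i}(\zeta>b)\leq\beta$. Since $\kappa\alpha=3$, Lemma~\ref{lem:punctual} gives
\[
\PP_{x_i}(X_t\in E\setminus A)\leq\beta+10\,C_0(\beta/2)^{-1-\kappa}(2\beta^\kappa)^{1+\alpha}
\leq\beta+10\,C_0\,2^{3+\kappa}\beta^2\leq2\beta.
\]
Moreover $t\leq\ell_\beta(x_{i_*})$, because $x_{i_*}\in S(\beta,R)$. Hence $\PP_{x_{i_*}}(\zeta\leq t)\leq\beta$. In the notation of Lemma~\ref{lem:takeover}, we have shown that $h\geq1-2\beta$ and $g\geq1-3\beta$. We apply that lemma with $\varepsilon=\beta^{2/3}$. Since $1-u\geq\mathrm{e}^{-2u}$ on $[0,1/2]$,
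\[
\mathrm{e}^{-2\sqrt\varepsilon}\,g\,h^{1+1/\varepsilon}\geq\exp\big(-2\beta^{1/3}-6\beta-4\beta-4\beta^{1/3}\big)\geq\exp(-16\beta^{1/3}),
\]
which proves~\eqref{eq:onestep}.

\medskip\noindent\textbf{Step 2}. Let $A_k=S(2^{-k}\beta,2^{-k}R)$ and $t_0=0$. If $\bX_{t_k}\in A_k^N$, let $t_{k+1}-t_k\leq2^{-k}R$ be the time that Step~1 associates with this configuration and the parameters $2^{-k}\beta$, $2^{-k}R$. Otherwise let $t_{k+1}=\infty$. By~\eqref{eq:onestep} and the strong Markov property, the probability that $\bX_{t_k}\in A_k^N$ for all $k$ is at least
\[
\exp\Big(-16N\beta^{1/3}\sum_{k\geq0}2^{-k/3}\Big)\geq\exp(-80N\beta^{1/3}).
\]
On this event $t_\infty\leq2R$ and $L(\bX_{t_k})\leq2^{-k}R$. Lemma~\ref{lem:acc} then gives $\tau_\infty\leq2R$.
\end{proof}

The collapse can be started from any configuration in which one particle has a fair chance of outliving the others by a bounded factor.

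\begin{corollary}[Starting the collapse]\label{cor:start}
For every $\omega\in(0,1)$ there exists $C_\omega$, depending only on $\omega$, $C_0$ and $\alpha$, with the following property. If $a\in(0,T_0]$ and $\bx\in E^N$ satisfy
\begin{equation}\label{eq:ready}
\max_i\PP_{x_i}(a<\zeta\leq7a)\geq\omega,\qquad\min_i\PP_{x_i}(\zeta\leq a)\geq\omega,
\end{equation}
then $\PP_\bx(\tau_\infty\leq9a)\geq\exp(-C_\omega N)$.
\end{corollary}

\begin{proof}
Since $\alpha>0$, there is an integer $M\geq12$ such that
\[
10\,C_0\,\beta_0^{-1-\kappa}(6/M)^{1+\alpha}\leq\omega/(2M).
\]
Cut $(a,7a]$ into $M$ intervals of length $r=6a/M$. For one of them, say $(t,t+r]$, and for some $i$, we have $\PP_{x_i}(t<\zeta\leq t+r)\geq\omega/M$. As $2r\leq a\leq t\leq7T_0$, Lemma~\ref{lem:punctual} yields
\[
\PP_{x_i}(X_t\in S(\beta_0,a))\geq\omega/(2M).
\]
We apply Lemma~\ref{lem:takeover} with $A=S(\beta_0,a)$ and $\varepsilon=1$, noting that $h\geq\omega$. It shows that $\bX_t\in A^N$ with probability at least $(\mathrm{e}^{-2}\omega^3/(2M))^N$. By Proposition~\ref{prop:collapse}, the system then explodes within a further time $2a$ with probability at least $\mathrm{e}^{-80N}$.
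\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}\label{ss:conclusion}

A general configuration need not satisfy~\eqref{eq:ready} with a fixed $\omega$, because the law of a lifetime may be spread over many scales. In that case, however, $L$ tends to grow. Since $L$ is bounded, this cannot last long.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Call a configuration $\bx$ \emph{ready} if
\[
\max_i\PP_{x_i}\big(L(\bx)<\zeta\leq7L(\bx)\big)\geq1/12.
\]
A ready configuration satisfies~\eqref{eq:ready} with $a=L(\bx)$ and $\omega=1/12$. Set $\Lambda_t=L(\bX_t)$ for $t<\tau_\infty$, and $\Lambda_t=6T_0$ for $t\geq\tau_\infty$.

\medskip\noindent\textbf{Step 1}. Suppose that $\bx$ is not ready, and write $a=L(\bx)=\ell_{1/2}(x_i)$ for a suitable $i$. We show that
\begin{equation}\label{eq:growth}
\EE_\bx[\Lambda_a]\geq2a.
\end{equation}
By the Markov property of $X$ at time $a$,
\[
\tfrac12\,\PP_{x_i}\big(\zeta>a,\ \ell_{1/2}(X_a)\leq6a\big)\leq\PP_{x_i}(a<\zeta\leq7a)<\tfrac1{12}.
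\]
Also $\PP_{x_i}(\zeta>a)=1/2$. So, with probability at least $1/2-1/6=1/3$, the first life of particle $i$ lasts beyond time $a$ and is then in a state where $\ell_{1/2}>6a$. On this event $\Lambda_a\geq6a$, whether or not the system has exploded. This proves~\eqref{eq:growth}.

\medskip\noindent\textbf{Step 2}. Let now $\bx$ be arbitrary. Put $t_0=0$ and $t_{k+1}=t_k+\Lambda_{t_k}$. Let $k_*$ be the first index $k$ such that $t_k\geq\tau_\infty$ or $\bX_{t_k}$ is ready, with $k_*=\infty$ if there is none. On $\{k<k_*\}$, inequality~\eqref{eq:growth} gives
\[
\EE_\bx[\Lambda_{t_{k+1}}-\Lambda_{t_k}\mid\mathcal{F}_{t_k}]\geq\Lambda_{t_k}=t_{k+1}-t_k.
\]
Summing, we get $\EE_\bx[t_{k\wedge k_*}]\leq\EE_\bx[\Lambda_{t_{k\wedge k_*}}]\leq6T_0$. The limit $t_*=\lim_kt_{k\wedge k_*}$ therefore satisfies $\EE_\bx[t_*]\leq6T_0$.

On $\{k_*=\infty\}$ we have $\sum_kL(\bX_{t_k})=t_*<\infty$ almost surely, and so $\tau_\infty=t_*$ by Lemma~\ref{lem:acc}. In all cases, either $\tau_\infty\leq t_*$ or $\bX_{t_*}$ is ready. Since $\PP_\bx(t_*\leq12T_0)\geq1/2$, the strong Markov property and Corollary~\ref{cor:start} yield
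\[
\PP_\bx(\tau_\infty\leq21T_0)\geq\tfrac12\exp(-C_{1/12}N).
\]
This is the first assertion.

\medskip\noindent\textbf{Step 3}. Assume that $\PP_x(\zeta\leq s)>0$ for all $x$ and all $s>0$. Fix $\bx$ and $t>0$, and let $a_0=T_0\wedge(t/9)$. The intervals $(a,7a]$ with $a=7^{-j}a_0$, $j\geq1$, cover $(0,a_0]$. One of them therefore contains $\zeta$ with positive $\PP_{x_1}$-probability. For this $a$, condition~\eqref{eq:ready} holds with some $\omega>0$, and Corollary~\ref{cor:start} gives $\PP_\bx(\tau_\infty\leq t)>0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:takeover}}\label{ss:takeover}

We follow the descendants of the particle most likely to reach $A$, and build a submartingale from the size of this family. The parameter $\mu$ below acts as a number of fictitious extra members of the family. Without it, the exponent of $h$ would not be linear in $N$.

\begin{proof}[Proof of Lemma~\ref{lem:takeover}]
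Put $n=N-1$ and $\mu=\varepsilon n$. For $s\in[0,t]$ and $y\in E\cup\{\dagger\}$, let
\[
g_s(y)=\PP_y(X_{t-s}\in A),\qquad h_s(y)=\PP_y(X_{t-s}\in A\cup\{\dagger\}),
\]
so that $g_s(\dagger)=0$ and $h_s(\dagger)=1$. At time $0$ we mark one particle $i$ with $g_0(x_i)=g$. A particle that jumps is marked afterwards if and only if its target is marked. For $1\leq k\leq N$, let
\[
c_k=\prod_{j=k}^n\frac{j}{j+\mu}\leq1,\qquad r_k=\frac{n+\mu}{k-1+\mu}\geq1.
\]
To a time $s\leq t$ and a configuration with $k$ marked particles we attach the weight
\[
W=c_k\,G^{N/k}H^{r_k}\in[0,1],
\]
where $G$ is the product of $g_s$ over the marked particles and $H$ is the product of $h_s$ over the others. Let $W_l$ be the weight at time $\tau_l\wedge t$, after the jump if there is one, except that $W_l=0$ if a marked particle has died by then. We show in two steps that $(W_l)_{l\geq0}$ is a submartingale.

\medskip\noindent\textbf{Step 1}. Between two jumps, the particles are independent and $k$ is constant. By the strong Markov property, $g_s(X_s)$ and $h_s(X_s)$ are bounded right-continuous martingales. The exponents $N/k$ and $r_k$ are at least $1$. Hence the weight is a product of independent nonnegative submartingales, and is itself a submartingale. By optional stopping, its conditional mean does not decrease up to time $t$ or up to the next death, the dead particle being evaluated at $\dagger$. If that particle is marked, the weight is then $0$, in agreement with our convention.

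\medskip\noindent\textbf{Step 2}. Suppose that an unmarked particle has just died, and let $W=c_kG^{N/k}H^{r_k}$ be the weight before it jumps. There are $k$ marked and $n-k$ unmarked targets, and $H$ is the product of $h_s$ over the latter. We must show that the new weights, summed over the $n$ targets, are at least $nW$.

A marked target in the state $y$ gives the new weight $c_{k+1}(Gg_s(y))^{N/(k+1)}H^{r_{k+1}}$. By the inequality between arithmetic and geometric means, the sum over the marked targets is at least
\[
k\,c_{k+1}G^{N/k}H^{r_{k+1}}=(k+\mu)\,c_kG^{N/k}H^{r_{k+1}}.
\]
If $k=n$, then $H=1$ and we are done. If $k<n$, an unmarked target in the state $y$ gives the new weight $c_kG^{N/k}(Hh_s(y))^{r_k}$. In the same way, the sum over these targets is at least
\[
(n-k)\,c_kG^{N/k}H^{r_k(n-k+1)/(n-k)}.
\]
Now $(k+\mu)r_{k+1}=(k-1+\mu)r_k$, so that $(k+\mu)r_{k+1}+(n-k+1)r_k=(n+\mu)r_k$. The weighted inequality between the means gives
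\[
(k+\mu)H^{r_{k+1}}+(n-k)H^{r_k(n-k+1)/(n-k)}\geq(n+\mu)H^{r_k}.
\]
The total is therefore at least $(n+\mu)W\geq nW$.

\medskip\noindent\textbf{Step 3}. Each jump of an unmarked particle increases $k$ with conditional probability at least $1/n$, as long as no marked particle has died. Hence, almost surely, after finitely many jumps either a marked particle has died or time $t$ has been reached. The sequence $(W_l)$ is then constant. Since $g_t$ and $h_t$ both equal the indicator of $A$ on $E$, its limit is at most the indicator of $\{\bX_t\in A^N\}$. Therefore
\[
\PP_\bx(\bX_t\in A^N)\geq W_0\geq c_1\,g^N\,h^{n(1+1/\varepsilon)}.
\]
Finally, $\log(1+u)\leq\sqrt u$ for $u\geq0$, so $-\log c_1\leq\sum_{j=1}^n\sqrt{\mu/j}\leq2\sqrt{\mu n}\leq2\sqrt\varepsilon\,N$.
\end{proof}

\section{Lower bound on the explosion time}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Functions on $E$ are extended by $0$ at $\dagger$, and we write $P_tf(x)=\EE_x[f(X_t)]$. For $t<\tau_\infty$, the empirical mean of $f$ is $\eta_t(f)=N^{-1}\sum_if(X^i_t)$.

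We need two ingredients. The first is contained in the spectral and long-time results of~\cite[Section~2]{LRR2}.

\begin{theorem}[Long-time behavior of the killed process~\cite{LRR2}]\label{thm:qsd}
Under the assumptions of Theorem~\ref{thm:lower}, there exist $\lambda_0,c_*>0$ and a continuous function $\phi:D\to(0,1]$ such that $P_t\phi=\mathrm{e}^{-\lambda_0t}\phi$ for all $t\geq0$, and
\[
\sup_{x\in D}\big|\mathrm{e}^{\lambda_0t}\,\PP_x(\zeta>t)-c_*\phi(x)\big|\underset{t\to\infty}{\longrightarrow}0.
\]
\end{theorem}

The second is an exponential form of the classical martingale argument with the weights $(1-1/N)^l$, see~\cite{Vil14,CDGR}. We make no claim of novelty for it, and give a proof in Appendix~\ref{app:conc}.

\begin{lemma}[Deviation bound]\label{lem:conc}
Let Assumption~\ref{hyp:atom} hold. Let $T,r>0$, and let $f$ be a Borel function on $E$ with values in an interval of length $1$ that contains $0$. If $\eta_0(P_Tf)\geq r$, then
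\[
\PP_\bx\big(T<\tau_\infty,\ \eta_T(f)>0\big)\geq1-\mathrm{e}^{-Nr^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\varepsilon>0$ with $\varepsilon\leq\min_K\phi$ and $\varepsilon(c_*+1)\leq1/2$. By Theorem~\ref{thm:qsd}, there is $T\geq1$ such that $\PP_x(\zeta>T)\leq\mathrm{e}^{-\lambda_0T}(c_*\phi(x)+\varepsilon)$ on $D$. Let $f=\phi-\varepsilon$ on $D$. Any configuration with $\eta_0(\phi)\geq\varepsilon$ satisfies
\[
\eta_0(P_Tf)\geq\mathrm{e}^{-\lambda_0T}\big(\eta_0(\phi)-\varepsilon c_*\eta_0(\phi)-\varepsilon^2\big)\geq\tfrac12\,\varepsilon\,\mathrm{e}^{-\lambda_0T}=:r.
\]
By Lemma~\ref{lem:conc}, with probability at least $1-\mathrm{e}^{-Nr^2}$ we then have $T<\tau_\infty$ and $\eta_T(\phi)\geq\varepsilon$. Every $\bx\in K^N$ satisfies $\eta_0(\phi)\geq\varepsilon$, so the Markov property gives $\PP_\bx(\tau_\infty\leq kT)\leq k\mathrm{e}^{-Nr^2}$ for all integers $k\geq0$. This proves the first assertion with $c=r^2$.

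For large $N$, it follows that $\tau_\infty>\mathrm{e}^{cN}/2-1$ with probability at least $1/2$, which gives the lower bound on the mean. The upper bound is part of Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:acc}}\label{app:acc}

\begin{proof}
Let $\mathcal{B}=\mathcal{G}\cap\{\tau_\infty>t_\infty\}$. We must show that $\PP_\bx(\mathcal{B})=0$. The jump times are strictly increasing, so on $\mathcal{G}$ we have $\tau_\infty>t_\infty$ if and only if the number of jumps in $[0,t_k]$ is bounded in $k$. Thus $\mathcal{B}$ belongs to the $\sigma$-algebra generated by the $\mathcal{F}_{t_k}$. By L\'evy's theorem, $\pi_k=\PP_\bx(\mathcal{B}\mid\mathcal{F}_{t_k})$ converges almost surely to $\mathbf{1}_{\mathcal{B}}$.

Let $\mathcal{B}_k$ be the event that $t_k<\tau_\infty$ and that $(t_k,t_k+L(\bX_{t_k})]$ contains at least two jump times. From any configuration $\mathbf{y}$, the first lives of particles $1$ and $2$ both end by time $L(\mathbf{y})$ with probability at least $1/4$, and then $\tau_2\leq L(\mathbf{y})$. Since $\pi_k=0$ on $\{t_k\geq\tau_\infty\}$, the strong Markov property gives
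\[
\EE_\bx[\pi_k\mathbf{1}_{\mathcal{B}_k}]\geq\tfrac14\,\EE_\bx[\pi_k]=\tfrac14\,\PP_\bx(\mathcal{B}).
\]
On $\mathcal{B}$, some neighborhood of $t_\infty$ contains at most one jump time, so $\mathbf{1}_{\mathcal{B}_k}\to0$. Outside $\mathcal{B}$, we have $\pi_k\to0$. The left-hand side therefore tends to $0$ by dominated convergence.
\end{proof}

\section{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

\begin{proof}
We use Hoeffding's lemma: if $Z$ takes values in an interval of length $a$, then $\EE[\mathrm{e}^Z]\leq\exp(\EE[Z]+a^2/8)$. Put $n=N-1$, $\chi=n/N$ and $a_l=2r\chi^l$. For $s\leq T$, let
\[
w_l(s,y)=\EE_y\big[\exp(-a_lf(X_{T-s}))\big],
\]
so that $w_l(s,\dagger)=1$. Let $J_l$ be the number of jumps in $[0,\tau_l\wedge T]$, and define
\[
\Pi_l=\prod_{i=1}^Nw_{J_l}\big(\tau_l\wedge T,X^i_{\tau_l\wedge T}\big).
\]
Between two jumps, this product evolves as a product of independent bounded martingales.

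Suppose that the $(l+1)$-th death occurs before $T$, and let $u_1,\ldots,u_n$ be the values of $w_l$ at the survivors. Jensen's inequality gives $w_{l+1}\leq w_l^\chi$. The numbers $\chi\log u_j$ lie in an interval of length $a_{l+1}$, and $\chi(1+1/n)=1$. So the mean of the product after the jump is at most
\[
\Big(\prod_{j=1}^nu_j^\chi\Big)\,\frac1n\sum_{j=1}^nu_j^\chi\leq\exp(a_{l+1}^2/8)\prod_{j=1}^nu_j.
\]
Hence $\EE_\bx[\Pi_{l+1}]\leq\exp(a_{l+1}^2/8)\,\EE_\bx[\Pi_l]$. Hoeffding's lemma also gives $\Pi_0\leq\exp(-Na_0r+Na_0^2/8)$. Since $\sum_{l\geq1}a_l^2\leq Na_0^2$, we obtain, for all $l$,
\[
\EE_\bx[\Pi_l]\leq\exp(-Na_0r+Na_0^2/4)=\mathrm{e}^{-Nr^2}.
\]
On $\{\tau_\infty\leq T\}$ we have $\Pi_l\to1$, because $a_l\to0$. On $\{T<\tau_\infty,\ \eta_T(f)\leq0\}$ we have $\Pi_l\geq1$ for large $l$. By Fatou's lemma, the union of these two events has probability at most $\mathrm{e}^{-Nr^2}$.
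\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} M.~Bieniek, K.~Burdzy and S.~Finch. Non-extinction of a Fleming--Viot particle model. \emph{Probab. Theory Related Fields}, 153:293--332, 2012.

\bibitem{BBP} M.~Bieniek, K.~Burdzy and S.~Pal. Extinction of Fleming--Viot-type particle systems with strong drift. \emph{Electron. J. Probab.}, 17(11):1--15, 2012.

\bibitem{BLS} A.~Binder, T.~Leli\`evre and G.~Simpson. A generalized parallel replica dynamics. \emph{J. Comput. Phys.}, 284:595--616, 2015.

\bibitem{BHIM} K.~Burdzy, R.~Ho\l{}yst, D.~Ingerman and P.~March. Configurational transition in a Fleming--Viot-type model and probabilistic interpretation of Laplacian eigenfunctions. \emph{J. Phys. A}, 29:2633--2642, 1996.

\bibitem{BHM} K.~Burdzy, R.~Ho\l{}yst and P.~March. A Fleming--Viot particle representation of the Dirichlet Laplacian. \emph{Comm. Math. Phys.}, 214:679--703, 2000.

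\bibitem{CDGR} F.~C\'erou, B.~Delyon, A.~Guyader and M.~Rousset. A central limit theorem for Fleming--Viot particle systems. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:637--666, 2020.

\bibitem{DM} F.~Delarue and S.~Menozzi. Density estimates for a random noise propagating through a chain of differential equations. \emph{J. Funct. Anal.}, 259:1577--1630, 2010.

\bibitem{GK} I.~Grigorescu and M.~Kang. Immortal particle for a catalytic branching process. \emph{Probab. Theory Related Fields}, 153:333--361, 2012.

\bibitem{HL} F.~H\'edin and T.~Leli\`evre. gen.parRep: a first implementation of the generalized parallel replica dynamics for the long time simulation of metastable biochemical systems. \emph{Comput. Phys. Commun.}, 239:311--324, 2019.

\bibitem{KL} M.~Kolb and M.~Liesenfeld. On non-extinction in a Fleming--Viot-type particle model with Bessel drift. \emph{Electron. J. Probab.}, 27:1--28, 2022.

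\bibitem{Kwa} M.~Kwa\'snicki. Fleming--Viot couples live forever. arXiv:2307.04143, 2023.

\bibitem{LRR} T.~Leli\`evre, M.~Ramil and J.~Reygner. A probabilistic study of the kinetic Fokker--Planck equation in cylindrical domains. \emph{J. Evol. Equ.}, 22, article 38, 2022.

\bibitem{LRR2} T.~Leli\`evre, M.~Ramil and J.~Reygner. Quasi-stationary distribution for the Langevin process in cylindrical domains, part I: existence, uniqueness and long-time convergence. \emph{Stochastic Process. Appl.}, 144:173--201, 2022.

\bibitem{LL} Y.~Lin and T.~Lu. Branching explosion of Brownian Fleming--Viot systems. arXiv:2610.18802, 2026.

\bibitem{Lob} J.-U.~L\"obus. A stationary Fleming--Viot type Brownian particle system. \emph{Math. Z.}, 263:541--581, 2009.

\bibitem{Vil11} D.~Villemonais. Interacting particle systems and Yaglom limit approximation of diffusions with unbounded drift. \emph{Electron. J. Probab.}, 16:1663--1692, 2011.

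\bibitem{Vil14} D.~Villemonais. General approximation method for the distribution of Markov processes conditioned not to be killed. \emph{ESAIM Probab. Stat.}, 18:441--467, 2014.

\end{thebibliography}

\end{document}
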